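\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Per}{\mathcal{P}\mathit{er}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{A short proof of the codimension-three theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the codimension-three theorem for regular
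holonomic microdifferential systems. The theorem is due to Kashiwara and
Vilonen, who announced it in \cite{KV1} and proved it in full in \cite{KV2}.
It can be read as a statement about differential equations or about perverse
sheaves. Their argument takes the first view, and ours takes the second.

Fix a complex manifold $X$ and a conic Lagrangian subvariety $\La$ of $T^*X$.
Perverse sheaves with micro-support in $\La$ localize to a stack $\Per_\La$ on
$\La$. As in \cite{KV1}, we realize it as the stack of regular holonomic
modules, supported in $\La$, over the ring $\cE_X$ of microdifferential
operators; for the topological description see \cite{W,GMV2}. It has been known
since \cite{KK} that morphisms in $\Per_\La$ extend uniquely across analytic
subsets of codimension two. For objects one more codimension is needed.

\begin{thm}[Kashiwara--Vilonen]\label{main}
Let $U\subset\La$ be open, and let $Z\subset U$ be closed and analytic, of
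codimension at least $3$. Then restriction is an equivalence from
$\Per_\La(U)$ to $\Per_\La(U-Z)$.
\end{thm}

If $Z$ meets the zero section, the stack is taken in the conic topology, as in
\cite{GMV2}: sets are $\C^*$-invariant and modules are constant along the
orbits. Section~\ref{general} shows why this convention is needed.

The proof in \cite{KV1,KV2} starts from a global lattice and passes to modules
over a commutative ring of divergent series. It obtains a formal extension from
the theorem of Trautmann, Frisch--Guenot and Siu on reflexive sheaves. To get a
convergent one, it uses the solution of a conjecture of Quillen by Popescu and
Bhatwadekar--Rao, and Bungart's Oka principle for Banach algebras. Petit
\cite{P} has carried the formal part over to deformation quantization modules.

We use none of this. In generic position, a microlocal perverse sheaf is
locally a family of perverse sheaves on a small disc, modulo local systems. It
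therefore has vanishing cycles, and transport maps between those singular
points which are very close together. To build a perverse sheaf we need
transport maps between all the singular points. We construct them in order of
length, by a Hartogs argument whose only analytic ingredients are the maximum
principle and a count of positive eigenvalues. The required extension is then a
direct summand of the microlocalization of an intermediate extension. The
translation into topology rests on the Riemann--Hilbert correspondence and on
the generic position theorem of Kashiwara and Kawai.

Families of perverse sheaves on a disc were applied to $\Per_\La$ by Gelfand,
MacPherson and Vilonen \cite{GMV1,GMV2}, who describe the stack outside
codimension two. Their work is the closest to ours, and the use of reduced
sheaves and intermediate extensions below comes from it. Transport along
straight segments, and its wall-crossing, are studied by Kapranov, Soibelman
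and Soukhanov \cite{KSS,KaS}. Section~\ref{data} is a variant of these results.
Starting with short segments is in the spirit of Guillermou's doubling
construction \cite{Gu}, and the eigenvalue count is that of Andreotti and
Frankel \cite{AF}. What we add is Theorem~\ref{hartogs} and the deduction of
Theorem~\ref{main} from it.

\section{The set up}

We begin with the classical results that will be used. Until
Section~\ref{general} we regard $\cE_X$ as a sheaf on the projective cotangent
bundle $\pi\colon P^*X\to X$. We write $\dim X=n+1$, so that a Lagrangian
subvariety $\La$ of an open subset of $P^*X$ has pure dimension $n$. If a
coherent module is supported in $\La$, its support is a union of irreducible
components of $\La$ \cite{SKK}. Regularity passes to coherent subquotients and
can be tested at generic points of the support \cite{KK}.

If $F$ is the de Rham complex of a regular holonomic $\cD_X$-module $\cN$, put
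\[
\mu F=\cE_X\otimes_{\pi^{-1}\cD_X}\pi^{-1}\cN .
\]
By the Riemann--Hilbert correspondence \cite{K}, $\mu$ is an exact functor from
perverse sheaves to regular holonomic $\cE_X$-modules. The support of $\mu F$
is the projectivized micro-support of $F$ \cite[Theorem 11.3.3]{KS}. In
particular, $\mu F=0$ if and only if $F$ is a local system. Here and below we
suppress shifts.

\begin{thm}[{\cite[\S1.2]{KK}}]\label{two}
Let $\cM$ and $\cM'$ be holonomic modules on an open subset of $P^*X$ or of
$T^*X$, supported in $\La$, and let $Z\subset\La$ be closed and analytic.
Restriction to the complement of $Z$, both of sections of $\cM$ and of
morphisms $\cM'\to\cM$, is injective if $Z$ has codimension $\ge1$ in $\La$,
and bijective if it has codimension $\ge2$.
\end{thm}

One says that $\La$ is in \emph{generic position} at $p$ if $p$ is isolated in
$\La\cap\pi^{-1}\pi(p)$. Near a given point this can be arranged by a quantized
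contact transformation \cite[Corollary 1.6.4]{KK}.

\begin{thm}[{\cite[\S5.1]{KK}; see also \cite[Theorem 8.6.3]{Bj}}]\label{generic}
Let $\cM$ be a regular holonomic $\cE_X$-module whose support is in generic
position at $p$, and let $x=\pi(p)$. Then $\cM_p$ is the stalk at $x$ of a
regular holonomic $\cD_X$-module. The map
$\cE_{X,p}\otimes_{\cD_{X,x}}\cM_p\to\cM_p$ is bijective, and
$\cE_{X,q}\otimes_{\cD_{X,x}}\cM_p=0$ at the other points $q$ of $\pi^{-1}(x)$.
\end{thm}

Suppose that $\cM$ is regular holonomic on the preimage of an open subset of
$X$, and that its support is finite over that subset. A \emph{model} of $\cM$
on an open set $O\subset X$ is a perverse sheaf $G$ on $O$ with an isomorphism
$\mu G\simeq\cM$ on $\pi^{-1}(O)$. Morphisms of models are required to respect
these isomorphisms. We have:
\begin{equation}\label{final}
\text{The category of germs of models at a point $x$ has a final object.}
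\end{equation}
Indeed, by Theorem~\ref{generic} the $\cD_{X,x}$-module
$(\pi_*\cM)_x=\bigoplus_{\pi(p)=x}\cM_p$ defines a germ of a model. It is final
by the adjunction between extension and restriction of scalars.

\section{Definition of transport data}\label{data}

This section is purely topological. Let $Y^\circ$ be a complex manifold, and
let $S^\circ\subset Y^\circ\times\C$ be a closed complex submanifold which is a
finite unramified covering of $Y^\circ$. We write $S_y\subset\C$ for its fibre
over $y$.

Consider perverse sheaves $F$, on open subsets of $Y^\circ\times\C$, whose
cohomology is locally constant on $S^\circ$ and off $S^\circ$. Their nearby and
vanishing cycles are local systems $\Psi(F)$ and $\Phi(F)$ on the corresponding
part of $S^\circ\times S^1$. The stalk of $\Psi(F)$ at $(y,a,\theta)$ is the
stalk of $F$ at $(y,a+\varepsilon\theta)$ for small $\varepsilon>0$. There are
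natural maps $\can\colon\Psi(F)\to\Phi(F)$ and $\var\colon\Phi(F)\to\Psi(F)$,
and the monodromies around $S^1$ are $1+\var\can$ and $1+\can\var$. The functor
of vanishing cycles is exact, and it kills precisely the local systems.

Fix a local system $\Phi$ on $S^\circ\times S^1$. A \emph{marked sheaf} is an
$F$ as above with an isomorphism $\Phi(F)\simeq\Phi$ over its domain. A morphism
of marked sheaves must induce the identity of $\Phi$. Its kernel and cokernel
are therefore local systems.

A \emph{segment} is a triple $w=(y,a,b)$ with $a,b\in S_y$ and $a\ne b$. We put
\[
|w|=\{y\}\times[a,b],\qquad f(w)=b-a .
\]
The segments form a finite covering $W$ of $Y^\circ$, on which $f$ is
holomorphic and nowhere zero. The spaces
\[
H_w=\Hom(\Phi_{y,a,\theta},\Phi_{y,b,-\theta}),\qquad\theta=f(w)/|f(w)|,
\]
form a local system $H$ on $W$. Write $v\le w$ if $|v|\subset|w|$ and the two
segments have the same direction. As collinearity is a closed condition,
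\begin{equation}\label{near}
\text{if $w'$ is close to $w$, every $v'<w'$ is close to some $v<w$.}
\end{equation}

Let $\gamma$ be a smooth path from $a$ to $b$ in $\{y\}\times\C$ which meets
$S_y$ only at its ends. A marked sheaf $F$ defined near $\gamma$ has a
\emph{transport map}
\[
\tau_\gamma(F)=\can_b\circ(\text{continuation along }\gamma)\circ\var_a .
\]
We write $\tau_w(F)\in H_w$ for the transport along $|w|$, deformed slightly so
as to pass to the right of any intermediate points of $S_y$. Marked sheaves
joined by a morphism have the same transport maps.

Call $\gamma$ \emph{monotone} if $\re a<\re b$ and $\gamma$ is the graph of a
smooth function on $[\re a,\re b]$. Its directions at the two ends then lie in
fixed half circles, so we may regard $\tau_\gamma(F)$ as an element of
$H_{(y,a,b)}$.

\begin{lem}\label{PL}
Let $D\subset\C$ be convex and open, and suppose that the points of
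$S_y\cap D$ have distinct real parts. Let $\gamma$ be a monotone path in $D$
from $a$ to $b$, and let $F$ be a marked sheaf near $\{y\}\times D$. Then
$\tau_\gamma(F)-\tau_{(y,a,b)}(F)$ is a function, independent of $F$, of the
maps $\tau_{(y,c,d)}(F)$ with
\[
c,d\in S_y\cap D,\qquad \re a\le\re c<\re d\le\re b,\qquad(c,d)\ne(a,b).
\]
\end{lem}

\begin{proof}
Up to homotopy, $\gamma$ is determined by whether it passes above or below each
intermediate point. Moving it across such a point $c$ changes the continuation
by inserting $\pm\var_c\can_c$. It thus changes $\tau_\gamma$ by
$\pm\tau_{\gamma_2}\,\rho\,\tau_{\gamma_1}$, where $\gamma_1$ and $\gamma_2$
are monotone paths from $a$ to $c$ and from $c$ to $b$, and $\rho$ is a half
turn of $\Phi$ at $c$. This is the Picard--Lefschetz formula. The lemma follows
by induction on the number of intermediate points.
\end{proof}

A \emph{datum} is an arbitrary function $m\colon w\mapsto m_w\in H_w$. It is
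\emph{constant} near $w$ if it is a section of the local system $H$ there. The
datum $\tau(F)$ need not be constant, because it jumps when a point of $S_y$
crosses a segment. The jumps are controlled by shorter segments:

\begin{lem}\label{constant}
Let $F$ and $F'$ be marked sheaves near $|w|$ with $\tau_v(F)=\tau_v(F')$ for
all $v<w$. Then $\tau(F)-\tau(F')$ is constant near $w$.
\end{lem}

\begin{proof}
Rotate $\C$ so that $f(w)>0$. Take a thin convex neighbourhood $D$ of $|w|$ in
its fibre, whose closure contains no further point of $S_y$. For $w'$ near $w$,
the path defining $\tau_{w'}$ is monotone. As $w'$ moves to $w$, we can deform
it through monotone paths avoiding the intermediate points, to a path $\gamma$
in $\{y\}\times D$. The transport is constant during the deformation. So, in a
local trivialization of $H$, Lemma~\ref{PL} gives
\[
\tau_{w'}(F)-\tau_{w'}(F')=\tau_\gamma(F)-\tau_\gamma(F')
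=\tau_w(F)-\tau_w(F').\qedhere
\]
\end{proof}

Let $V\subset Y^\circ$ be open, and let $D$ be either $\C$ or an open disc such
that $V\times\partial D$ misses $S^\circ$. A marked sheaf on $V\times D$ is
\emph{reduced} if its hypercohomology on each fibre $\{y\}\times D$ vanishes.

\begin{lem}\label{reduced}
\textup{(i)} The isomorphism classes of reduced marked sheaves on $V'\times D$,
for $V'$ open in $V$, form a locally constant sheaf of sets on $V$. Its stalk at
$y$ is mapped bijectively by $\tau$ onto
$\prod_{|w|\subset\{y\}\times D}H_w$.

\textup{(ii)} Every marked sheaf on $V\times D$ has a morphism to a reduced one.
\end{lem}

\begin{proof}
Suppose first that $V$ is a point $y$. Rotate $\C$ so that the points of
$A=S_y\cap D$ have distinct real parts, and cut $D$ upwards from each of them.
By the standard description \cite{GMV1}, perverse sheaves on $D$ with
singularities in $A$ are the same as diagrams
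\[
\can_a\colon\Psi\to\Phi_a,\qquad\var_a\colon\Phi_a\to\Psi\qquad(a\in A)
\]
with each $1+\can_a\var_a$ invertible. Here $\Psi$ is the space of sections on
the cut domain and $\Phi_a$ is taken in the downward direction. The
hypercohomology is computed by $(\can_a)\colon\Psi\to\bigoplus\Phi_a$.

For a reduced sheaf this map identifies $\Psi$ with $\bigoplus\Phi_a$. A
reduced marked sheaf thus has no automorphisms but the identity, and is
classified by the maps $\can_b\var_a$. For $b=a$ these are fixed by the
monodromy of $\Phi$. For $b\ne a$ they are arbitrary, and up to quarter turns of
$\Phi$ they are the transports along paths passing below the intermediate
points. By Lemma~\ref{PL} and its rotation through the angle $\pi$, they are
related to the $\tau_w$ by a triangular, hence bijective, substitution.
Moreover, any marked sheaf has exactly one morphism to the reduced one with the
same transports, namely $(\can_a)$.

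In general, the pair formed by $V\times D$ and its intersection with $S^\circ$
is topologically a product over small balls in $V$. Over such a ball,
restriction of marked sheaves to a fibre is an equivalence. The local objects
and morphisms glue, by the uniqueness just proved.
\end{proof}

We call a datum $m$ \emph{flat at $w$} if there is a marked sheaf $F$ near
$|w|$ such that $m=\tau(F)$ near every $v\le w$. By \eqref{near} the set of such
$w$ is open. Lemma~\ref{constant} gives:
\begin{equation}\label{flat}
\parbox{0.82\textwidth}{If $m$ is flat at $w$, and $F$ is any marked sheaf near
$|w|$ with $\tau_v(F)=m_v$ for all $v<w$, then $m-\tau(F)$ is constant near
$w$.}
\end{equation}

Data will be assembled from their germs by the following case of
\cite[Th\'eor\`eme II.3.3.1]{Go}, in which functions need not be continuous.
\begin{equation}\label{glue}
\parbox{0.82\textwidth}{Let a germ of a function be given at each point of a
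closed subset $E$ of a metrizable space. If these germs come from a single
function locally on $E$, then they do so globally.}
\end{equation}

\section{The reduction}\label{reduction}

We now turn the extension problem on $P^*X$ into a problem about transport
data. By Theorem~\ref{two}, restriction is fully faithful and local extensions
glue. So let $\cM\in\Per_\La(U-Z)$ and $p\in Z$. By the same theorem, it is
enough to find an object of $\Per_\La$ near $p$ which is isomorphic to $\cM$
outside an analytic subset of codimension $\ge2$.

Put $\La$ in generic position at $p$, and take coordinates
$(y,z)\in\C^n\times\C$ with $p=(0;dz)$. Let $\zeta$ be the variable dual to $z$.
The contact form vanishes on every analytic subset of $\La$, so $z=0$ on
$\La\cap\{y=0\}$ near $p$. Hence $p$ is isolated in this set. We may therefore
assume that $X=Y\times\C$, that $\La\subset\{\zeta\ne0\}$, and that $\La\to Y$
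is proper and finite, with $p$ the only point over $0$. We replace $Z$ by the
full preimage of its image in $Y$, and from now on $Z$ denotes that image.

The set $S=\pi(\La)$ is a hypersurface, finite over $Y$. After shrinking $Y$,
choose a holomorphic function $\delta\not\equiv0$ whose zero set $\Delta$
contains $Z$ and the discriminant of $S\to Y$. Section~\ref{data} applies to
$Y^\circ=Y-\Delta$ and the part $S^\circ$ of $S$ above it. Over $Y^\circ$ the
variety $\La$ is the conormal bundle of $S^\circ$. So there the cohomology of a
model of $\cM$ is locally constant on and off $S^\circ$
\cite[Proposition 8.4.1]{KS}.

The kernel and cokernel of a morphism of models are killed by $\mu$, so they
are local systems. The morphism thus induces an isomorphism of vanishing
cycles. By \eqref{final}, two germs of models at a point of $S^\circ$ are
joined by a chain of morphisms, and all such chains induce the same
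isomorphism. Hence the vanishing cycles of the models glue to a local system
$\Phi$ on $S^\circ\times S^1$. Over $Y^\circ$, models are now marked sheaves,
and their morphisms are morphisms of marked sheaves. Moreover:
\begin{equation}\label{rigid}
\parbox{0.82\textwidth}{Over $Y^\circ$, two isomorphisms $\mu G\simeq\cM$ which
give the same marking of $G$ are equal.}
\end{equation}
Indeed, at a point of $S^\circ$ they give two morphisms from $G$ to the final
model. The difference is zero on vanishing cycles, so its image is a local
system and is killed by $\mu$.

\begin{lem}\label{short}
There is a datum $m^0$ with the following property. If $x\in S$ lies over $Y-Z$
and $G$ is a model near $x$, then $m^0=\tau(G)$ on all segments sufficiently
close to $x$.
\end{lem}

\begin{proof}
View $W$ as a subset of $S\times_YS$, and extend data by zero. By \eqref{final},
the germ of $\tau(G)$ at $(x,x)$ does not depend on $G$. Apply \eqref{glue} to
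the diagonal in the part of $S\times_YS$ over $Y-Z$.
\end{proof}

In particular, over any compact subset of $Y-Z$, the datum $m^0$ is flat at all
sufficiently short segments.

Near $0$, a generic $2$-plane through $0$ meets $Z$ only at $0$ and is not
contained in $\Delta$. So we can choose linear coordinates
$y=(u,t)\in\C^2\times\C^{n-2}$ and a ball $T$ about $0$ in $\C^{n-2}$ such that,
with $B=\{|u|<2\}$, the following hold:
\begin{itemize}
\item $\overline B\times\overline T\subset Y$, and $Z$ misses
$\{1\le|u|\le2\}\times\overline T$;
\item $\delta$ does not vanish identically on any slice $B\times\{t\}$.
\end{itemize}
Then $Z\cap(B\times T)$ is proper over $T$, and its image $Z'$ is analytic of
dimension $\le n-3$. Thus $T^\circ=T-Z'$ is dense in $T$. This is the point at
which codimension three is needed.

From here until the end of the next section we consider only segments over
$(B\times T^\circ)-\Delta$. By compactness and a partition of unity, there are a
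number $r>0$ and a smooth function $\eta>0$ on $T^\circ$ such that $m^0$ is flat
at every point of
\[
C=\bigl\{\,|f|<r\,\bigr\}\cap
\bigl\{\,|u|\ge1\ \text{ or }\ |f|\le\eta(t)\,\bigr\}.
\]
Decreasing $\eta$, we may assume that $\{\eta\ge c\}$ is compact for each $c>0$.

\section{Extension of transport data}

The length up to which $m^0$ is known to be flat may tend to zero as we
approach $Z$. In this section we correct $m^0$ so that the bound $r$, which
holds near the boundary of each slice, holds throughout.

\begin{thm}\label{hartogs}
There is a datum $m$ which is flat on $\{|f|<r\}$ and equal to $m^0$ on $C$.
\end{thm}

Scale $\delta$ so that $|\delta|\le e^{-4}$ on $B\times T$. For $s\ge0$ put
\begin{gather*}
h=|\delta|\exp\bigl(|u|^2-1/\eta(t)\bigr),\qquad
\Om_s=\{\,|f|<rh^s\,\},\\
K_s=\{\,|u|\le1,\ \eta\le|f|\le rh^s\,\}.
\end{gather*}
Since $0<h\le e^{-1/\eta}<1$, the open sets $\Om_s$ grow as $s$ decreases, and
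\[
\Om_s=\bigcup_{s'>s}\Om_{s'},\qquad\Om_0=\{|f|<r\},\qquad
\Om_s\subset C\cup K_s .
\]
Both $\Om_s$ and $C$ are stable under passing from $w$ to $v<w$.

Let $s>0$. On $K_s$ we have $r\ge\eta e^{s/\eta}>s+s^2/(2\eta)$. Hence $K_s$ is
empty if $s\ge r$. For any $s>0$ the same inequality bounds $\eta$ away from
zero on $K_s$, and then $\eta\le rh^s$ bounds $|\delta|$ away from zero. So
$K_s$ is compact.

\begin{lem}\label{local}
Let $s>0$, and let $w$ be a segment with $|f|=rh^s$.

\textup{(i)} There are arbitrarily small neighbourhoods $N$ of $w$ such that
$N\cap\Om_s$ is nonempty and connected.

\textup{(ii)} If $w\in C$, then $w$ lies in the closure of $C\cap\Om_s$.
\end{lem}

\begin{proof}
Use $(u,t)$ as coordinates near $w$, and put $g=\log(rh^s/|f|)$. Then
$\Om_s=\{g>0\}$ and $g(w)=0$. For fixed $t$, the function $g-s|u|^2$ is
pluriharmonic.

(i) This is clear if $dg(w)\ne0$, so suppose that $dg(w)=0$. The Hessian $Q$ of
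$g$ in the variable $u$ satisfies $Q(\xi)+Q(i\xi)>0$ for $\xi\ne0$. Every real
hyperplane in $\C^2$ contains a complex line, so $Q$ has at least two positive
eigenvalues. We can thus choose real coordinates
$(\alpha,\beta)\in\R^2\times\R^{2n-2}$, centred at $w$, in which $g$ is strictly
convex in $\alpha$. Let
$N=\{|\alpha|\le\varepsilon,\ |\beta|\le\varepsilon'\}$ with
$\varepsilon'\ll\varepsilon\ll1$. Then $g>0$ on the connected set
$N\cap\{|\alpha|=\varepsilon\}$. By convexity, each point of $N$ is joined to
this set by a straight path, with $\beta$ fixed, along which $g$ does not
decrease. So $N\cap\{g>0\}$ is connected.

(ii) The set $C$ contains a nonconstant holomorphic disc centred at $w$ on which
$t$ is constant. If $|u|\ge1$, take it in the complex line through $u$
orthogonal to $u$. If $|f|\le\eta$, take it in the level set of $f$ in the
slice, which has dimension $\ge1$. On this disc $g$ is subharmonic and not
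harmonic. By the maximum principle it takes positive values arbitrarily near
$w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hartogs}]
Consider pairs $(s,m)$, where $m$ is a flat datum on $\Om_s$ equal to $m^0$ on
$C\cap\Om_s$. Order them by decreasing $s$ and extending $m$. One such pair is
$(r,m^0)$, because $\Om_r\subset C$. Chains have upper bounds, so there is a
maximal pair $(s,m)$. We assume that $s>0$ and derive a contradiction. Put
$\overline\Om_s=\{|f|\le rh^s\}$.

We claim that for each $w\in\overline\Om_s$ there is a marked sheaf $F_w$ near
$|w|$ such that
\begin{equation}\label{fit}
\tau(F_w)=m\ \text{ at all points of $\Om_s$ near the finite set }\{v\le w\}.
\end{equation}
For $w\in\Om_s$ this is flatness. Let $w\notin\Om_s$. Every $v<w$ is shorter
than $w$, so it lies in $\Om_s$. By Lemma~\ref{reduced} there is a marked sheaf
$F$ near $|w|$ with $\tau_v(F)=m_v$ for all $v<w$. By \eqref{flat}, $\tau(F)=m$
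near each such $v$. Take $N$ small, as in Lemma~\ref{local}(i). By \eqref{near}
and \eqref{flat}, $m-\tau(F)$ is constant near each point of $N\cap\Om_s$. As
this set is connected, $m-\tau(F)$ agrees on it with a section $e$ of $H$ over
$N$. By Lemma~\ref{reduced} again, choose $F_w$ with
\[
\tau_v(F_w)=m_v\quad(v<w),\qquad\tau_w(F_w)=\tau_w(F)+e_w .
\]
Lemma~\ref{constant} shows that $\tau(F_w)=\tau(F)$ near each $v<w$ and that
$\tau(F_w)=\tau(F)+e$ near $w$. This proves the claim.

Condition \eqref{fit} determines the germ of $\tau(F_w)$ at $w$, by
Lemma~\ref{constant} and because $w$ is in the closure of $\Om_s$. By
\eqref{near}, $F_w$ also satisfies \eqref{fit} for all $w'\in\overline\Om_s$
near $w$. So, locally on $\overline\Om_s$, these germs come from a single datum.

If $w\in\overline\Om_s\cap C$, the germ of $\tau(F_w)$ at $w$ is that of $m^0$.
Indeed, every $v<w$ lies in $C\cap\Om_s$, so $m^0-\tau(F_w)$ is constant near
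$w$ by \eqref{flat}. It vanishes at the nearby points of $C\cap\Om_s$. There are
such points: $w$ itself if $w\in\Om_s$, and otherwise those given by
Lemma~\ref{local}(ii).

The sets $\overline\Om_s$ and $C$ are closed in $\Om_0$. By \eqref{glue} there
is a datum $m'$ with the germ of $\tau(F_w)$ at each $w\in\overline\Om_s$ and
the germ of $m^0$ at each point of $C$. It extends $m$, and it is flat on
$\overline\Om_s\cup C$, hence on an open set containing $K_s\cup C$. The compact
sets $K_{s'}$ decrease to $K_s$ as $s'$ increases to $s$. So $m'$ is flat on
$K_{s'}\cup C\supset\Om_{s'}$ for some $s'<s$. This contradicts maximality.
\end{proof}

\section{The projective case}

We can now finish the proof on $P^*X$. The only point of $S$ over $0$ is the
origin. So we may shrink $Y$ to a neighbourhood of $0$ in $B\times T$ over which
every segment has length less than $r$. The datum $m$ of Theorem~\ref{hartogs}
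is then flat at all segments over $Y^\circ-(B\times Z')$.

For $y$ in this set, take the germ of a reduced marked sheaf along
$\{y\}\times\C$ whose transports at $y$ are given by $m$. By \eqref{flat} its
transports are given by $m$ at nearby points as well. These germs therefore form
a section of the locally constant sheaf of Lemma~\ref{reduced}(i). The section
extends across $B\times Z'$, since a nowhere dense analytic subset does not
disconnect a ball. We obtain a marked sheaf $F^\circ$ on $Y^\circ\times\C$. Put
\[
F=j_{!*}F^\circ,\qquad j\colon Y^\circ\times\C\hookrightarrow Y\times\C .
\]
Here $j_!$ and $Rj_*$ preserve constructibility of the sheaves we consider,
because $S$ and $\Delta$ are analytic. They are exact on perverse sheaves
because $\Delta$ is a hypersurface.

Let $Z''=\Delta\cap(B\times Z')$. It contains $Z$, and it has codimension
$\ge2$ because no slice lies in $\Delta$.

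\begin{lem}\label{compare}
On a neighbourhood of the part of $\La$ over $Y-Z''$ there is an isomorphism
$\mu F\simeq\cM$.
\end{lem}

\begin{proof}
Let $x=(y,a)\in S$ with $y\notin Z''$. Choose a model $G$ on a neighbourhood
$V\times D$ of $x$, with $D$ a disc and $V\times\partial D$ disjoint from $S$.
If this neighbourhood is small, $\tau(F^\circ)=\tau(G)$ on all segments in it.
Indeed, if $y\notin\Delta$ there are no such segments. If
$y\notin B\times Z'$ they lie in $C$, and Lemma~\ref{short} applies. By
Lemma~\ref{reduced} there are morphisms of marked sheaves
\[
F^\circ\longrightarrow R\longleftarrow j^{-1}G
\qquad\text{on }(V-\Delta)\times D .
\]
Their kernels and cokernels are local systems, so they are pulled back from
$V-\Delta$. The images of these under $j_!$ and $Rj_*$ are pulled back from $V$,
and so have micro-support in $\{\zeta=0\}$. Hence, on $\{\zeta\ne0\}$, both
morphisms become invertible under $\mu j_!$ and $\mu Rj_*$. The same then holds
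for $\mu j_{!*}$, which is the image of $\mu j_!\to\mu Rj_*$.

Next, $G=j_{!*}j^{-1}G$. For let $G'$ be a subobject or quotient of $G$
supported in $\Delta\times D$. Then $\mu G'$ is supported in the part of $\La$
over $\Delta$, which has dimension less than $n$. So $\mu G'=0$, and $G'$ is a
local system supported in a hypersurface, that is, $G'=0$.

We have found an isomorphism $\mu F\simeq\mu G\simeq\cM$ on the part of
$\{\zeta\ne0\}$ over $V\times D$. Over $V-\Delta$ it makes $F^\circ$ a model,
and by construction the resulting marking is the given one. By \eqref{rigid},
the isomorphisms obtained for different $x$ agree over $Y^\circ$. By
Theorem~\ref{two} they agree on all overlaps, and so they glue.
\end{proof}

Let $\La'$ be the union of those irreducible components of the support of
$\mu F$ which are not contained in $\La$. By Lemma~\ref{compare}, $\La\cap\La'$
lies over $Z''$, so it has dimension $\le n-2$. Outside $\La\cap\La'$, the
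module $\mu F$ has an endomorphism which is $1$ on $\La$ and $0$ on $\La'$. By
Theorem~\ref{two} it extends to an endomorphism of $\mu F$. Its image is a
regular holonomic module, defined over all of $Y$, supported in $\La$, and
isomorphic to $\cM$ over $Y-Z''$. This is the object sought in
Section~\ref{reduction}, and Theorem~\ref{main} is proved on $P^*X$.

\section{The general case}\label{general}

It remains to pass from $P^*X$ to $T^*X$. This step uses only the statement just
proved. By Theorem~\ref{two} we again need only extend $\cM$ locally.

\subsection*{Away from the zero section}
Here $U$ and $Z$ need not be conic. Locally $T^*X=P\times D$, with $P$ open in
$P^*X$ and $D$ a disc. On such a product, coherent modules are pulled back from
the first factor, since $\cE_X$ is. The set
$Z_0=\{p\in P:\{p\}\times D\subset Z\}$ is analytic of dimension $\le n-3$.

A point of $Z-(Z_0\times D)$ is isolated in its fibre over $P$. It has a
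neighbourhood $P'\times D'$ in which $Z$ is finite over $P'$ and misses a slice
$P'\times\{c\}$. The image $Z_1\subset P'$ has dimension $\le n-2$. The
pull-back of $\cM|_{P'\times\{c\}}$ agrees with $\cM$ outside $Z_1\times D'$,
and hence outside $Z$ by Theorem~\ref{two}. Thus $\cM$ extends to
$(P-Z_0)\times D$, and the projective case extends it to $P\times D$.

\subsection*{The zero section}
Now all modules are conic, that is, constant along the $\C^*$-orbits. This
cannot be omitted. On $T^*_0\C^3-\{0\}$, the symbols $\sum p_j(\xi)$ with
degrees $j\in\frac12+\Z$ form a module locally isomorphic to
$\cE_X/\sum\cE_Xx_i$. It has monodromy $-1$ along the orbits, so it does not
extend to the origin.

We add a dummy variable $z$, with dual variable $\zeta$, as in
\cite[Appendix A]{KK}. Identify $\{z=0,\ \zeta\ne0\}\subset P^*(X\times\C)$ with
$T^*X$ by $(x,\xi/\zeta)$. Let $\cB$ be the sheaf on it of operators whose
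symbols do not involve $z$. For a conic coherent $\cE_X$-module $\cN$, the sheaf
$\cN^+=\cB\otimes_{\cE_X}\cN$ is the external product of $\cN$ with
$\cE_\C/\cE_\C z$. It is a coherent $\cE_{X\times\C}$-module with the same
support as $\cN$. The functor $\cN\mapsto\cN^+$ is exact and preserves regular
holonomicity.

\begin{lem}\label{descent}
Let $O\subset T^*X$ be open and $S^1$-invariant. If $\cN^+|_O$ is generated by
global sections, then so is $\cN|_O$.
\end{lem}

\begin{proof}
Let $q\in O$ and $\Gamma=S^1q$, a circle or a point. An element
$P\in\cB(\Gamma)$ has Laurent coefficients $P_k\in\cE_{X,q}$ with respect to
$\zeta$, and $P\mapsto P_k$ is right $\cE_{X,q}$-linear. Cauchy's integral,
applied to each term of a symbol, shows that $H^1(\Gamma,\cB)=0$. A finite free
resolution of $\cN$ near $q$ then gives
$\cN^+(\Gamma)=\cB(\Gamma)\otimes_{\cE_{X,q}}\cN_q$. So each
$\sigma\in\cN^+(O)$ has coefficients $\sigma_k\in\cN(O)$, functorially in $\cN$.

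If all $\sigma_k$ vanish, then $\sigma=0$. To see this, write
$\cN_q=\cE_{X,q}^l/L$ and represent $\sigma$ along $\Gamma$ by
$P\in\cB(\Gamma)^l$. Each $P_k$ lies in $L$, so the Laurent coefficients of the
principal symbol of $P$ lie in the module of symbols of $L$. By Cartan's theorem
on the closedness of submodules, and Theorem~B on $\Gamma$, that principal
symbol is a linear combination of symbols of elements of $L$. Hence $\sigma$ has
a representative of lower order. We can repeat this indefinitely, and good
filtrations of coherent modules are separated \cite{Sch}. So $\sigma=0$.

Let $\cN'\subset\cN|_O$ be the submodule generated by global sections. It is
coherent because $\cE_X$ is Noetherian. By the previous paragraph, all global
sections of $\cN^+|_O$ vanish in $(\cN/\cN')^+$. Hence $(\cN/\cN')^+=0$, and
$\cN'=\cN|_O$.
\end{proof}

By the cases already treated, we may assume that $Z$ lies in the zero section.
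Let $O=\{x\in V,\ |\xi|<\varepsilon\}-Z$, where $V$ is a ball about a point of
$Z$; we shrink $V$ and $\varepsilon$ as needed. By the projective case, $\cM^+$
extends across $Z$ to a holonomic module $\widetilde\cM$. By
Lemma~\ref{descent}, $\cM|_O$ is generated by global sections. Finitely many
suffice, since it is enough to generate $\cM$ at one point of each component of
$\La$. We get an exact sequence
\[
0\longrightarrow\cK\longrightarrow\cE_X^l\longrightarrow\cM\longrightarrow0
\qquad\text{on }O,
\]
and hence on $\C^*O$. By Theorem~\ref{two} for sections, $\cB^l\to\cM^+$ extends
to a morphism $\cB^l\to\widetilde\cM$. Its kernel is a coherent extension of
$\cK^+$. By Lemma~\ref{descent} again, $\cK|_O$ is generated by global sections.
These are $l$-tuples of differential operators on $V-Z$, and they extend to $V$
by Hartogs' theorem. The quotient of $\cE_X^l$ by the coherent submodule which
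they generate extends $\cM$. It is supported in $\La$ and regular at generic
points, so it belongs to $\Per_\La$. This completes the proof of
Theorem~\ref{main}.

\section{Open problems}

We close with two questions which are not settled here.

It is conjectured in \cite{KV1} that Theorem~\ref{main} also holds with integral
coefficients. The proof of Theorem~\ref{hartogs} uses no special property of the
coefficient field, and Theorem~\ref{generic} has a topological counterpart
\cite[Lemma 2.5]{GMV2}. This suggests an approach to the conjecture, but we have
not checked the necessary foundations over $\Z$.

The method of \cite{KV2} goes beyond Theorem~\ref{main}: it applies to formal
modules and to irregular modules, provided they have a global lattice. Ours
relies on the regular Riemann--Hilbert correspondence. It would be interesting
to know whether transport data can be used for irregular modules, with no
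assumption on lattices.

\end{document}
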